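# The semi-global symplectic invariant determines a champagne bottle potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a particle in the plane moving in an arbitrary real-analytic radial potential with a simple focus-focus fibre. We prove that the semi-global symplectic invariant of Vũ Ngọc determines the potential up to the dilations $V(r)\mapsto\lambda^2V(\lambda r)$. No genericity or algebraicity is assumed. For the quartic champagne bottle, Christov (2026) computed the invariant to third order and distinguished the system from the spherical pendulum. Our theorem distinguishes it from every analytic radial potential other than its dilates. We also give a finite formula for all of its coefficients, and show that no potential in our class is equivalent to the spherical pendulum.

## 1. Introduction

Consider the Hamiltonian
$$H=\tfrac12(y_1^2+y_2^2)+V(r),\qquad r^2=x_1^2+x_2^2, \tag{1.1}$$
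with the standard symplectic form. It commutes with the angular momentum $J_2=x_1y_2-x_2y_1$. We call $V(r)=v(r^2)$ *admissible* if, for some $r_*>0$, the function $v$ is real-analytic near $[0,r_*^2]$ and
$$v(0)=0,\quad v'(0)<0,\quad V<0\text{ on }(0,r_*),\quad V(r_*)=0,\quad V'(r_*)>0. \tag{1.2}$$
These conditions say that the origin is a focus-focus point and that its fibre is a once-pinched torus. The potential may have any number of critical points in $(0,r_*)$, degenerate or not. The basic example is the champagne bottle $V=r^4-r^2$ of Bates [4].

Vũ Ngọc [14] classified Liouville fibrations near such a fibre by a formal series $S(j_1,j_2)$. Its first terms have been computed for the spherical pendulum by Dullin [8], and for coupled spin-oscillators and coupled angular momenta in [1, 2, 11]. The closest work to ours is that of Christov [6]. He obtained $S$ for the champagne bottle through degree three and, by comparison with Dullin's series, concluded that the two systems are inequivalent.

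We solve the equivalence problem for the whole class (1.2). The main result, Theorem 2, is
$$S_{\tilde V}=S_V\iff \tilde V(r)=\lambda^2V(\lambda r)\ \text{ for some }\lambda>0 .$$

Known inverse results recover a potential from data attached to the Hamiltonian, such as its Birkhoff normal form (Guillemin and Uribe [10]) or its semiclassical spectrum (Colin de Verdière [7]). The series $S$ depends only on the fibration. The energy is therefore known only up to an arbitrary reparametrization depending on $J_2$, and this is the main difficulty.

Our method is to continue $S$ to imaginary angular momentum. There it expresses the action of a well in terms of the action of the adjacent barrier. We pass this relation to smaller and smaller wells until a well and a barrier vanish together at a cusp. At the cusp it determines the Taylor series of $V$. The use of imaginary actions comes from [8]. Following a level through the critical values of a potential is in the spirit of [7], and actions near cusps were studied as symplectic invariants in [5].

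Section 2 collects the known facts that we need. In Section 3 we identify the normal form coordinate and prove that $S$ converges. Section 4 studies the action integrals at imaginary angular momentum. Section 5 contains the main theorem and the full invariant of the champagne bottle. The comparison with the spherical pendulum is made in Section 6.

## 2. Theoretical background

Two systems are *symplectically equivalent* if there is a symplectomorphism between saturated neighbourhoods of their focus-focus fibres that intertwines the momentum maps up to a local diffeomorphism of $(\mathbb R^2,0)$.

Let $(h,j_2)$ be the value of $(H,J_2)$. Eliasson's normal form gives smooth coordinates $(e,j_2)$ near the focus-focus value, with $\partial e/\partial h>0$. Write $A=2\pi I_1$, where $I_1$ is the radial action. With $\hat\jmath=j_1+ij_2$ and the principal logarithm, put
$$L(j_1,j_2)=\operatorname{Re}\big(\hat\jmath\operatorname{Log}(-\hat\jmath)-\hat\jmath\big)=j_1\ln|\hat\jmath|-j_1-j_2\arg\hat\jmath+\pi|j_2|. \tag{2.1}$$

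**Theorem 1** (Vũ Ngọc [14]; see [12, 13] for the signs).

1. *The function $A+L(e,j_2)$ extends smoothly from $j_2>0$ to a neighbourhood of the origin. Its Taylor series $S$ in $(e,j_2)$, with the constant term removed, determines the system up to symplectic equivalence.*
2. *A symplectic equivalence induces on the bases a map $(e,j_2)\mapsto(\pm e+\text{flat},\ \pm j_2)$.*

The branch in (2.1) is the one used in [6].

We also need the standard behaviour of periods at a Morse point. We include the short proofs because the form of the remainders matters.

**Lemma 1.** *Let $g(y)$ be a real power series converging for $|y|\le2\eta$, and let*
$$M(D)=\frac1{2\pi i}\oint_{|y|=\eta}\frac{g\,dy}{\sqrt{y^2-D}},\qquad \sqrt{y^2-D}\approx y .$$
*There are functions $a_1,a_2$, analytic at $D=0$, such that for small $D$*
$$\int_{\sqrt D}^{\eta}\frac{g\,dy}{\sqrt{y^2-D}}=-\tfrac12M\ln D+a_1\qquad(D>0),$$
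$$\int_{|y|<\eta,\ y^2>D}\frac{g\,dy}{\sqrt{y^2-D}}=-M\ln|D|+a_2\qquad(D\ne0).$$
*If $g$ depends analytically on parameters, so do $M,a_1,a_2$.*

**Proof.** Iterating the identity
$$y^n=\tfrac1n\big[(y^2-D)(y^{n-1})'+y\cdot y^{n-1}\big]+\tfrac{n-1}nDy^{n-2}$$
gives $g=M+(y^2-D)u_y+yu$ with $M$ independent of $y$. The numerical factors are at most one, so the series for $M$ and $u$ converge when $|y|,|D|^{1/2}<2\eta$. Integration over the circle identifies $M$.

A primitive of the integrand is $M\ln(y+\sqrt{y^2-D})+u\sqrt{y^2-D}$, which gives the first formula. For the second, replace $g$ by its even part. Then $u$ is odd, and the primitive equals $\frac12M\ln|D|$ at the lower limit, whether that limit is $\sqrt D$ or $0$. ∎

For an analytic function $f(r)$ and a level $h$, a *well* is an interval between consecutive zeros of $f-h$ on which $f<h$. A *barrier* is such an interval on which $f>h$. The *area* of either is
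$$2\int\sqrt{2|h-f|}\,dr .$$
As long as both ends are simple zeros, the area is analytic in $h$ and in any analytic parameters. Its $h$-derivative is positive for a well and negative for a barrier.

**Lemma 2.** *Suppose that the level $h_0$ contains exactly one critical point of $f$, and that this point is non-degenerate.*

*(a) If it is a maximum, a barrier is born as $h$ decreases through $h_0$. Its area $G(h)$ extends analytically, with a simple zero at $h_0$. The area of the surrounding well for $h>h_0$, and the total area of its two pieces for $h<h_0$, are given by a single formula*
$$\tfrac1\pi G(h)\ln|h-h_0|+\text{analytic}.$$

*(b) If it is a minimum, a well dies as $h$ decreases to $h_0$. Its area $W(h)$ extends analytically, with a simple zero at $h_0$. For $h>h_0$, each adjacent barrier has area*
$$\tfrac1{2\pi}W(h)\ln(h-h_0)+\text{analytic}.$$

**Proof.** In case (a) take a Morse coordinate with $2(h-f)=y^2-D$ and $D=2(h_0-h)$, and put $g=dr/dy$. Then $G'=-2\pi M$. By Lemma 1, the derivative of the well area is $-2M\ln|D|$ plus an analytic function. Integrate, using the continuity of the area at $h_0$. Case (b) follows in the same way from the one-sided formula, applied to $-f$. ∎

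These decompositions are unique. Indeed, if $a,b$ are analytic at $0$ and $a(t)\ln|t|+b(t)$ vanishes on one side of $0$, then $a=b=0$.

## 3. Normal form

Let $V$ be admissible. Put
$$\kappa=-\tfrac12j_2^2,\qquad z=r^2,\qquad P(z)=2z(h-v(z))+2\kappa,\qquad \nu=\sqrt{-2v'(0)} .$$
We allow both signs of $\kappa$. Positive $\kappa$ corresponds to imaginary angular momentum.

For small $(h,\kappa)$, the function $P$ has a simple zero $z_3$ near $r_*^2$ and two zeros $z_1,z_2$ near $0$. Let $-D(h,\kappa)$ be its critical value near $z=0$, so that
$$D=-2\kappa+h^2/\nu^2+O(h^3).$$
On the set $\mathcal U=\{\kappa<0\}\cup\{h<0,\ D>0\}$ the zeros are real, with $z_1<z_2$ and $z_2>0$. Define
$$A=\int_{z_2}^{z_3}\frac{\sqrt P}{z}\,dz,\qquad J=\frac1{2\pi i}\oint\frac{\sqrt P}{z}\,dz. \tag{3.1}$$
The contour is a fixed small circle about $0$, on which $\sqrt P\approx\nu z$.

The function $A$ is analytic on $\mathcal U$ and equals $2\pi I_1$ for $\kappa<0$. The function $J$ is analytic at the origin, with $J(0)=0$ and $J_h(0)=1/\nu$. We use $j_1=J$ and $\kappa$ as coordinates.

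**Lemma 3.** *The functions $J$ and $e$ have the same Taylor series. The invariant $S$ is a convergent series in $j_1$ and $\kappa$, and on $\mathcal U$*
$$A=A_0-L+S, \tag{3.2}$$
*where $A_0$ is a constant and $L$ is continued analytically in $\kappa$. On the part of $\mathcal U$ where $\kappa>0$,*
$$j_1=-\sqrt{2\kappa}-\frac B\pi,\qquad B=\int_{z_1}^{z_2}\frac{\sqrt{-P}}z\,dz. \tag{3.3}$$

**Proof.** By the Morse lemma with parameters, $P=y^2-D$ near $z=0$. Apply Lemma 1 to $A_h=\int_{z_2}^{z_3}dz/\sqrt P$. It gives
$$A_h=-\tfrac12J_h\ln D+\text{analytic}.$$
When $D=0$, the function $\sqrt P$ is holomorphic inside the contour, so $J^2=P(0)=2\kappa$. Hence $J^2-2\kappa$ is divisible by $D$. Comparison of the $\kappa$-derivatives shows that the quotient equals $1$ at the origin. Therefore
$$\frac{\partial A}{\partial j_1}=-\tfrac12\ln(j_1^2-2\kappa)+\text{analytic}, \tag{3.4}$$
and $\mathcal U=\{\kappa<0\}\cup\{j_1<0,\ j_1^2>2\kappa\}$.

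The continuation of $L$ to $\mathcal U$ is
$$L=\tfrac12\sum_\pm\big(\zeta_\pm\operatorname{Log}(-\zeta_\pm)-\zeta_\pm\big),\qquad \zeta_\pm=j_1\pm\sqrt{2\kappa}.$$
By (3.4), $\partial_{j_1}(A+L)$ is analytic at the origin. On a line $j_1=-\delta<0$, the function $A+L$ is itself analytic for small $\kappa$. Integrating from this line shows that $A+L$ extends analytically to the origin.

By Theorem 1, $L(e,j_2)-L(J,j_2)$ then extends smoothly from $j_2>0$. On a ray $(h,j_2)=t(a,b)$ with $b>0$, this difference equals $(e-J)\ln t$ plus a smooth function of $t\ge0$. So $e-J$ is flat along each such ray, and hence at the origin. This proves (3.2).

Finally, for $\kappa>0$ we have $0<z_1<z_2$ and
$$J_h=\frac1\pi\int_{z_1}^{z_2}\frac{dz}{\sqrt{-P}}=-\frac{B_h}\pi .$$
On the boundary $D=0$ we have $B=0$ and $J=-\sqrt{2\kappa}$. This gives (3.3). ∎

Thus the Birkhoff normal form is the inverse of $J$ with respect to $h$, as Dullin [8] found for the spherical pendulum.

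## 4. Action integrals

In this section $V$ and $\tilde V$ are admissible, and a tilde marks the objects attached to $\tilde V$. For real $\kappa$, the effective potential and its derivative are
$$f_\kappa(r)=V(r)-\frac\kappa{r^2},\qquad f_\kappa'(r)=\frac{2(\kappa-K(r))}{r^3},\qquad K(r)=-\tfrac12r^3V'(r). \tag{4.1}$$
The quantities $A$ and $B$ of Section 3 are the areas of a well and a barrier of $f_\kappa$. The function $K$ has finitely many critical points in $[0,r_*]$.

Call $\kappa$ *generic* if the following holds for both potentials: $\kappa$ differs from $K(r_*)$ and from the critical values of $K$, and the critical values of $f_\kappa$ are distinct. The critical points $r_i(\kappa)$ of $f_\kappa$ are then non-degenerate. The critical values $f_\kappa(r_i(\kappa))$ have the distinct derivatives $-r_i^{-2}$, so the generic $\kappa$ form an open dense set.

We use the following terms.

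* A *window* is a compact interval in $(0,r_*]$ with non-critical ends, in whose interior $f_\kappa$ lies strictly between its two end values. It has a *low end* and a *high end*. It remains a window under small changes of $\kappa$.
* A *triple* consists of three consecutive simple zeros of $f_\kappa-h$. They bound a barrier of area $B$ and a well of area $A$. Eliminating $h$ gives an analytic germ $A=\Phi(B,\kappa)$. Triples of $V$ and $\tilde V$ are *matched* if they have the same $(B,\kappa)$ and the germ $\Phi-\tilde\Phi$ is constant.
* A triple in a window is *full* if its barrier contains exactly one critical point of the window and its well contains all the others. The barrier then lies on the side of the low end.
* A *cell* is a window with exactly two critical points, both non-degenerate: a maximum $\sigma$ and a minimum $\mu$. Every level between the two critical values cuts out a triple, so $\Phi$ is analytic for $0<B<B_{\max}(\kappa)$. Cells of $V$ and $\tilde V$ are *matched at $\kappa_1$* if $\Phi=\tilde\Phi$ on the common domain for all $\kappa$ near $\kappa_1$.

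**Lemma 4.** *Suppose that, at a generic $\kappa_0$, two windows contain matched full triples. Then they contain cells that are matched at values of $\kappa$ arbitrarily close to $\kappa_0$.*

**Proof.** Fix $\kappa$ near $\kappa_0$, and start from full triples with $B=\tilde B$. Lower the level $h$. The original well may split, and we let $\Sigma(h)$ be the total area of its pieces. The barriers that we follow are the original one, of area $B$, and those born between the pieces. By fullness, the outer end of the original barrier remains a simple zero inside the window.

Do the same for $\tilde V$, and synchronize the two processes by requiring that $\Sigma$ and $\tilde\Sigma$ have decreased by the same amount $s$. Stop at the first time $s_1$ at which a well of either system dies.

*Step 1. Until time $s_1$, barriers are born simultaneously in the two systems, and corresponding barriers have equal areas.*

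This holds for small $s$ by hypothesis. It persists between critical levels by analyticity. Suppose that it holds for $s<s_0\le s_1$, and that at $s_0$ one level, say that of $V$, reaches a local maximum.

Then $\Sigma'(h)\to\infty$, while $B$ is analytic in $h$. So $dB/ds\to0$. If the level of $\tilde V$ were regular or at a minimum, $\tilde\Sigma'$ would stay bounded and $d\tilde B/ds$ would stay away from zero. Hence that level also reaches a local maximum. Since the critical values are distinct, $s_0<s_1$.

Near this moment, on both sides, the area of the original barrier is an analytic parameter in each system. Let $B_0$ be its value at $s_0$. By Lemma 2(a), as a function of this common parameter,
$$\Sigma-\tilde\Sigma=\tfrac1\pi(G-\tilde G)\ln|B-B_0|+a(B)$$
with $a$ analytic. The left side is constant for $B<B_0$. Thus $G=\tilde G$ and $a$ is constant. So the newborn barriers have equal areas, and for $B>B_0$ equal values of $B$ still correspond to equal values of $s$. This proves Step 1. It also shows that neither level is at a maximum at time $s_1$.

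*Step 2. The first death produces two cells.*

Suppose that a well of $V$, of area $W$, dies at $s_1$. Both $\Sigma$ and $\tilde\Sigma$ extend analytically from above, with positive derivative, so $s$ is an analytic parameter for both systems. By Lemma 2(b), the one or two barriers adjacent to the dying well have area
$$\tfrac1{2\pi}W\ln(s_1-s)+\text{analytic},$$
and all other barrier areas are analytic. Step 1 now implies that a well of $\tilde V$ also dies at $s_1$, that $\tilde W=W$, and that the adjacent barriers correspond.

In each system choose the adjacent barrier that was born last, counting the original barrier as the oldest. These two barriers correspond. No well has died earlier, so every barrier contains exactly one critical point. Let $\sigma$ be that of the chosen barrier, and let $\mu$ be the bottom of the dying well. They are consecutive critical points.

Beyond $\sigma$, the function $f_\kappa$ falls below $f_\kappa(\mu)$ before it meets another critical point. Beyond $\mu$, it rises without critical points to the top of an older barrier or, by fullness, to the high end of the window. In both cases it rises above $f_\kappa(\sigma)$. So $\sigma,\mu$ are the critical points of a cell, and the same holds for $\tilde V$.

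For these cells, $B_{\max}=\tilde B_{\max}$ and $\Phi(\cdot,\kappa)=\tilde\Phi(\cdot,\kappa)$ near $B_{\max}$. By analyticity the equality holds on all of $(0,B_{\max})$.

*Step 3. Variation of $\kappa$.*

Near $\kappa_0$ the critical points form finitely many analytic branches. Step 2 therefore selects the same four branches for an uncountable set of $\kappa$ in any given neighbourhood of $\kappa_0$. Take a non-isolated point of this set. By the identity theorem, the corresponding cells are matched there. ∎

The *loop area* of a cell is the area of its well at the level of the maximum:
$$\Lambda(\kappa)=\Phi(0^+,\kappa)=2\int\sqrt{2\big(f_\kappa(\sigma)-f_\kappa(r)\big)}\,dr .$$
The $\kappa$-derivative of $f_\kappa(\sigma(\kappa))-f_\kappa(r)$ is $r^{-2}-\sigma^{-2}$. Hence $\Lambda$ is strictly decreasing if $\sigma<\mu$, and strictly increasing if $\sigma>\mu$. In particular, matched cells have their critical points in the same order.

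**Lemma 5.** *Suppose that a pair of matched cells exists. Then there are points $r_0$ and $\tilde r_0$ at which $K$ and $\tilde K$ have local extrema of the same type and with the same value $\kappa_c$. Moreover, the small loops that vanish at these points as $\kappa\to\kappa_c$ satisfy $\Lambda(\kappa)=\tilde\Lambda(\kappa)$.*

**Proof.** For a pair of matched cells, let $N$ be the number of critical points of $K$ between $\sigma$ and $\mu$, plus the corresponding number for $\tilde K$. Choose a pair, matched at some $\kappa_1$, for which $N$ is least.

We treat the case $\sigma<\mu$. The other case is the same, with $\kappa$ decreasing and with minima of $K$ in place of maxima.

Within the cell, $K>\kappa_1$ exactly on $(\sigma,\mu)$. Let $\kappa_c>\kappa_1$ be the least critical value of $K$ on $(\sigma,\mu)$ or of $\tilde K$ on $(\tilde\sigma,\tilde\mu)$. For $\kappa>\kappa_1$, the function $f_\kappa-f_{\kappa_1}$ is increasing in $r$, so both intervals remain windows. For $\kappa_1\le\kappa<\kappa_c$ they are cells, and they remain matched by analytic continuation.

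As $\kappa\uparrow\kappa_c$, the intervals $[\sigma(\kappa),\mu(\kappa)]$ decrease to the part $[\sigma_c,\mu_c]$ of the window where $K\ge\kappa_c$. The function $f_{\kappa_c}$ is strictly decreasing on this part and has positive derivative on the rest of the window. Hence $\Lambda(\kappa)\to0$ if and only if $\sigma_c=\mu_c$.

Since $\Lambda=\tilde\Lambda$, either both limit intervals are points or neither is. In the first case the lemma is proved. Suppose that neither is a point.

The analytic function $K-\kappa_c$ then changes sign at $\sigma_c$, so $K$ is strictly increasing near $\sigma_c$. A level slightly below $f_{\kappa_c}(\sigma_c)$ cuts out a triple whose barrier lies in this neighbourhood and whose well contains all the other critical points of the window. Choose such triples in both systems with the same small $B$.

These triples persist for $\kappa$ near $\kappa_c$, and they are full. They are matched for $\kappa<\kappa_c$, and hence, by analyticity, also for $\kappa$ slightly above $\kappa_c$. Lemma 4 gives new matched cells at some such $\kappa>\kappa_c$.

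The critical points of the new cells are consecutive zeros of $K-\kappa$ in $(\sigma,\mu)$, and of $\tilde K-\kappa$ in $(\tilde\sigma,\tilde\mu)$. So neither term of $N$ increases. Suppose, say, that $\kappa_c=K(p)$ for a critical point $p\in(\sigma,\mu)$, and let $p'$ be a maximum point of $K$ on $(\sigma,\mu)$. Then $K(p)<\kappa<K(p')$, so $p$ and $p'$ cannot both lie between two consecutive zeros of $K-\kappa$. Thus $N$ has decreased, a contradiction. ∎

The dilation $V\mapsto\lambda^2V(\lambda r)$ replaces $f_\kappa(r)$ by $\lambda^2f_\kappa(\lambda r)$ and $K(r)$ by $K(\lambda r)$. It preserves all areas.

**Lemma 6.** *If the conclusion of Lemma 5 holds, then $\tilde V$ is a dilation of $V$.*

**Proof.** After dilating both potentials we may assume that $r_0=\tilde r_0=1$. Let $\epsilon=1$ if the extrema are maxima, and $\epsilon=-1$ if they are minima. Put
$$x=\epsilon(1-r^{-2}),\qquad t=\epsilon(\kappa_c-\kappa)>0,\qquad U(x)=f_{\kappa_c}(r)-f_{\kappa_c}(1).$$
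Then $f_\kappa=U(x)-tx+\text{const}$. Also $|dr|=\rho(x)|dx|$, where $\rho=\frac12(1-\epsilon x)^{-3/2}$ is the same for both potentials. By (4.1), $U$ is increasing and $U'(0)=0$. Hence
$$U=ax^m+\dots,\qquad a>0,\quad m\ge3\text{ odd}.$$

Let $x_-<0$ be the local maximum of $U-tx$, and let $x_+>0$ be the other end of the loop. Then
$$\Lambda=2\sqrt2\int_{x_-}^{x_+}\sqrt{R(x)}\,\rho(x)\,dx,\qquad R(x)=U(x_-)-U(x)+t(x-x_-).$$
Set $t=ma\delta^{m-1}$ and $x=\delta y$. As $\delta\to0$,
$$\frac{R(\delta y)}{a\delta^m}\longrightarrow q(y)=m-1+my-y^m$$
with all derivatives on compact sets. The polynomial $q$ has a double zero at $-1$ and a simple zero $y_*>1$, and is positive between them. Therefore
$$\Lambda\sim C_m\,a^{-\frac3{2(m-1)}}\;t^{\frac{m+2}{2(m-1)}},$$
where $C_m>0$ depends only on $m$. The equality $\Lambda=\tilde\Lambda$ gives $\tilde m=m$, and then $\tilde a=a$.

Suppose that $\Delta=\tilde U-U=bx^n+\dots$, with $b\neq0$ and $n>m$. Let $\Lambda_\theta$ be the loop area for $U+\theta\Delta$, where $0\le\theta\le1$. The point $x_-$ is critical and the integrand vanishes at both ends, so
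$$\partial_\theta\Lambda_\theta=-\sqrt2\int_{x_-}^{x_+}\frac{\Delta(x)-\Delta(x_-)}{\sqrt{R_\theta(x)}}\,\rho(x)\,dx .$$
After rescaling, $R_\theta$ is $(y-y_-)^2(y_+-y)$ times a factor bounded away from zero, uniformly in $\theta$. The numerator vanishes at $y_-$. Thus the rescaled integrand is $O((y_+-y)^{-1/2})$, and we may pass to the limit:
$$\tilde\Lambda-\Lambda=-\frac{b}{\sqrt{2a}}\,\delta^{\,n+1-m/2}\big(c_{m,n}+o(1)\big),\qquad c_{m,n}=\int_{-1}^{y_*}\frac{y^n-(-1)^n}{\sqrt{q(y)}}\,dy .$$

If $n$ is odd, the integrand of $c_{m,n}$ is positive. If $n$ is even, Bernoulli's inequality gives $y^n-1>\frac n{m-1}(y^{m-1}-1)$ for $|y|\ne1$. Since $q'=-m(y^{m-1}-1)$, it follows that
$$c_{m,n}>-\frac{2n}{m(m-1)}\Big[\sqrt q\,\Big]_{-1}^{y_*}=0 .$$
In both cases $c_{m,n}>0$, which contradicts $\Lambda=\tilde\Lambda$.

Hence $U=\tilde U$, and $V-\tilde V$ is constant near $r=1$. Analyticity and $V(0)=\tilde V(0)=0$ give $V=\tilde V$. ∎

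## 5. Semi-global symplectic invariant

We can now prove the main result.

**Theorem 2.** *For admissible potentials $V$ and $\tilde V$ the following are equivalent:*

1. *the two systems are symplectically equivalent near their focus-focus fibres;*
2. *$S_V=S_{\tilde V}$;*
3. *$\tilde V(r)=\lambda^2V(\lambda r)$ for some $\lambda>0$.*

**Proof.** (3)⇒(1). The linear symplectic map $(x,y)\mapsto(\lambda x,y/\lambda)$ preserves $J_2$, and $\tilde H(x,y)=\lambda^2H(\lambda x,y/\lambda)$.

(1)⇒(2). Compose the equivalence with a reflection of the plane if necessary. By Theorem 1 and Lemma 3, its base map is then $(j_1,j_2)\mapsto(\epsilon j_1+\text{flat},\,j_2)$, with $\epsilon=\pm1$.

An equivalence takes actions to actions. So on $j_2>0$ it pulls $\tilde A$ back to $\pm A+2\pi nj_2+\text{const}$, with $n\in\mathbb Z$. The logarithmic terms in (3.2) show that the sign is $\epsilon$. For $j_2>0$, formula (2.1) gives $L(-j_1,j_2)=-L(j_1,j_2)+\pi j_2$. If $\epsilon=-1$, we therefore obtain
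$$\tilde S(-j_1,j_2)+S(j_1,j_2)=(2n+1)\pi j_2 .$$
This is impossible, since both series are even in $j_2$. Hence $\epsilon=1$ and $\tilde S-S=2\pi nj_2$. Evenness gives $n=0$.

(2)⇒(3). Take a small generic $\kappa>0$ and a small $B>0$. In each system, consider the triple $r_i=\sqrt{z_i}$ of Section 3 with these values of $(B,\kappa)$. By (3.2) and (3.3), $\Phi-\tilde\Phi=A_0-\tilde A_0$. So the two triples are matched.

We have $f_\kappa\to-\infty$ as $r\to0$, and $f_\kappa(r)<-\kappa/r_*^2=f_\kappa(r_*)$ for $r<r_*$. Hence $[r_-,r_*]$ is a window containing the triple when $r_-$ is small enough.

The triple is full. Indeed, $r_2$ is close to $0$, where $K\sim\nu^2r^4/2$ is increasing, so $(0,r_2]$ contains exactly one critical point of $f_\kappa$. Also, $r_3$ is close to $r_*$, where $K<0$, so $[r_3,r_*]$ contains none. The same holds for $\tilde V$. Lemmas 4, 5 and 6 now give (3). ∎

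In particular, the only admissible potentials equivalent to the champagne bottle are $\lambda^6r^4-\lambda^4r^2$. For this potential $K=r^4-2r^6$, and the cusp of Lemma 5 lies at $j_2^2=-2/27$.

**Remark.** No fixed truncation of $S$ can replace $S$ in Theorem 2. The potentials $-r^2+r^4+\sum_{k=3}^{d}a_kr^{2k}$ with small $a_k$ are admissible, and no two of them are dilations of each other. The proof of Lemma 3, with the $a_k$ as parameters, shows that the coefficients of $S$ are continuous in the $a_k$. For large $d$, invariance of domain prevents a fixed finite set of coefficients from separating these potentials.

We next give the whole invariant of the champagne bottle. Christov multiplies all actions by $\sqrt2$. This amounts to taking $V=2(r^4-r^2)$ and writing the energy as $2E$, and we adopt the same normalization. With the Pochhammer symbol $(\cdot)_n$, put
$$Z(E,j_2)=\sum_{\substack{k,l\ge0\\ k+2l\ge2}}\frac{(1/2)_{2k+3l-2}}{k!\,l!\,(k+2l-1)!}\,(-E)^k\Big(\frac{j_2^2}4\Big)^l .$$

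**Theorem 3.** *The invariant of the champagne bottle is the convergent series $S=j_1\ln16+\sum_{a+b\ge2}S_{ab}\,j_1^aj_2^b$, where*
$$S_{ab}=-\frac4{3(a+b-1)}\sum_{p=1}^{a+b}\binom{a+p}p\,\big[E^{a+p}j_2^b\big]\,Z^p \tag{5.1}$$
*and the square brackets denote coefficient extraction.*

The proof rests on identity (5.2) below, which we do not claim as new. It is the classical limit of a relation observed by Dunne and Ünsal [9] for the $O(d)$ anharmonic oscillator. The Wronskian argument is the usual one in genus one; see [3].

**Proof.** Here $P=4Q$, with $Q=z^2-z^3+Ez-j_2^2/4$. By (3.1), $J$ is the coefficient of $z^{-1}$ in
$$2\sqrt{1-w}=2-\sum_{n\ge1}\frac{(1/2)_{n-1}}{n!}\,w^n,\qquad w=z-\frac Ez+\frac{j_2^2}{4z^2}.$$
The multinomial theorem gives $J=E-Z$. Let $E=\overline H(j_1,j_2)$ be the inverse function.

Both $A$ and $\pi iJ$ are periods $\Pi=\oint\sqrt Q\,dz/z$. Put $\mathcal D=E\partial_E+j_2\partial_{j_2}-1$. Since $\oint Q'\,dz/\sqrt Q=0$, we have
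$$\Pi_E=\frac12\oint\frac{dz}{\sqrt Q},\qquad \mathcal D\Pi=-\frac12\oint\frac{z^2\,dz}{\sqrt Q}=-\frac16\oint\frac{(2z+E)\,dz}{\sqrt Q}.$$
By Legendre's relation, $J_E\,\mathcal DA-A_E\,\mathcal DJ$ is constant.

To find the constant, let $(E,j_2)\to0$. Then $J_E\to1$, the function $\mathcal DJ$ vanishes to second order, $A_E$ grows logarithmically, and
$$\mathcal DA\to-\int_0^1\frac{z\,dz}{\sqrt{1-z}}=-\frac43 .$$
So the constant is $-4/3$. Divide by $J_E$ and pass to the coordinates $(j_1,j_2)$. Using (3.2) with $A_0=4/3$, we obtain
$$(j_1\partial_{j_1}+j_2\partial_{j_2}-1)\,S=\tfrac43+j_1-\tfrac43\,\partial_{j_1}\overline H. \tag{5.2}$$

By Cauchy's formula,
$$[j_1^a]\,\partial_{j_1}\overline H=\frac1{2\pi i}\oint\frac{dE}{(E-Z)^{a+1}}=\sum_{p\ge0}\binom{a+p}p\,[E^{a+p}]\,Z^p .$$
Since $Z$ vanishes to second order, only $1\le p\le a+b$ contribute to the coefficient of $j_2^b$ when $a+b\ge2$. This proves (5.1). The linear term, which (5.2) leaves free, is taken from [6]. Convergence is part of Lemma 3. ∎

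The first terms are
$$S=j_1\ln16+\frac{17j_1^2+3j_2^2}{16}-\frac{j_1(125j_1^2+43j_2^2)}{128}+\frac{17815j_1^4+8910j_1^2j_2^2+303j_2^4}{12288}+\dots$$
Through degree three they agree with [6, Theorem 4].

## 6. Concluding remarks

The spherical pendulum is not of the form (1.1), so Theorem 2 does not apply to it. The continuation to imaginary angular momentum nevertheless extends the comparison made in [6] to our whole class.

**Theorem 4.** *The spherical pendulum is not symplectically equivalent, near its focus-focus fibre, to any system (1.1) with an admissible potential.*

**Proof.** The physical constants of the pendulum only rescale the actions, as does multiplying $V$ by a positive constant. So we may set them equal to one. With $z=1-\cos\theta$, put $P=2z(2-z)(h+z)+2\kappa$. By [8], the action and the normal form coordinate are
$$A=2\int_{z_2}^{z_3}\frac{\sqrt P\,dz}{z(2-z)},\qquad J=\frac1{\pi i}\oint\frac{\sqrt P\,dz}{z(2-z)} .$$
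Both for the pendulum and for (1.1), the derivative $\partial A/\partial j_1$ is the period ratio
$$\tau(j_1,\kappa)=\pi\int_{z_2}^{z_3}\frac{dz}{\sqrt P}\Big/\int_{z_1}^{z_2}\frac{dz}{\sqrt{-P}},$$
which is defined on all of $\{D>0\}$ near the origin.

The proof of (3.4) applies without change, so $\tau+\frac12\ln(j_1^2-2\kappa)$ is analytic at the origin. By Theorem 1, an equivalence would give
$$\tau_V(j_1,\kappa)=\tau_{sp}(\pm j_1,\kappa) \tag{6.1}$$
up to flat terms, and hence exactly.

Fix a small $\kappa>0$ that is generic for $V$. The cubic of the pendulum can have a multiple zero at $z=1-x$ only if $\kappa=(1-x^2)^2/(2x)$. This equation has exactly two real solutions, and they account for the two small values $h_-<h_+$ at which $D=0$. So the three zeros are real and distinct for all $h\notin[h_-,h_+]$. There
$$J_h=\frac2\pi\int_{z_1}^{z_2}\frac{dz}{\sqrt{-P}}\ge\sqrt{\frac2{z_3-z_1}} .$$
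Since $z_3-z_1=O(|h|)$, the continuation of $J$ tends to $\pm\infty$ as $h\to\pm\infty$. Hence $\tau_{sp}(\cdot,\kappa)$ is analytic and positive on both half-lines $|j_1|>\sqrt{2\kappa}$.

For $V$, lower $h$ until it first meets a critical value of $f_\kappa$ in the well. By (3.3), $j_1$ tends to a finite limit less than $-\sqrt{2\kappa}$. By Lemma 2, $\tau_V=-\pi A_h/B_h$ tends to $\infty$ if the critical point is a maximum, and to $0$ if it is a minimum. Either limit contradicts the analytic continuation of (6.1). ∎

Our proofs use analyticity throughout, and Lemma 6 uses the fact that the two kinetic energies coincide. We do not know whether Theorem 2 holds for $C^\infty$ potentials, or what the equivalence classes are when the metric of revolution is also allowed to vary.
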